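\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A shorter route to Koml\'os discrepancy]{A shorter route to Koml\'os
discrepancy:\\ one lift and one differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbas and Sra showed that vectors of Euclidean norm at most one have a signed
sum of $\ell_\infty$-norm below $3\pi$, and refined this bound to $6.9013$.
We derive both bounds from two short lemmas. The first averages Banaszczyk's
transform over an exponentially distributed erosion depth, which makes it
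exactly measure preserving. The second is a differential inequality for the
overlap of a density with its translates. A constant choice of the free
parameter in this inequality gives $3\pi$, and a linear choice gives $6.837$.
Replacing the exponential weight by a quadratic one gives $6.75$. The proofs
use only convexity, integration by parts, and Jensen's inequality.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Given $v_1,\ldots,v_n\in\reals^d$ in the Euclidean unit ball, the Koml\'os
problem is to choose signs so that $\|\sum_j\eps_jv_j\|_\infty$ stays below a
constant $C$ independent of $n$ and $d$. Guo, Fang, and Lu (GFL)~\cite{GFL}
proved that this is possible with $C=3\sqrt{2\pi}$. Akbas and Sra then gave a
quadratic-energy proof of $C=3\pi$~\cite[Theorem~2.1]{AS}, and a second
argument for $C=C_{\cos}$, where
$6.9012574<C_{\cos}<6.9013$~\cite[Theorem~2.4]{AS}.

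This paper gives one elementary argument for both of their existence theorems.
We begin with $3\pi$ (Theorem~\ref{thm:main}). Its proof consists of a signing
criterion for convex sets, which rests on a single explicit integral, and an
overlap estimate, which comes from differentiating the minimum of two
functions. Using the same two lemmas more efficiently, we then reach $6.837$
(Theorem~\ref{thm:sharp}). We do not treat the algorithmic result
of~\cite{AS}.

Section~\ref{sec:existence} contains both proofs and quotes no result from the
discrepancy literature. Section~\ref{sec:discussion}, which the proofs do not
need, varies the lift to obtain $6.75$. Appendix~\ref{app:numbers} checks two
numerical inequalities by hand.

\subsection{Related work}\label{sec:related}
The transform behind our lift is due to Banaszczyk~\cite{Ban}, and the
product-cosine density was brought to discrepancy theory by Smirnov and
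Vershynin~\cite{SV}. GFL combined the two and introduced the auxiliary height
coordinate. Their proof, like the energy proof in~\cite{AS}, removes this
coordinate after every step by means of rearrangement, eigenvalue convexity,
and compactness.

The simplest earlier proof we know is that of Karingula and Lovett~\cite{KL},
with $C=36$; Hollom~\cite{Hol} gives an exposition. They keep the auxiliary
coordinates and induct in all dimensions at once, carrying the mean along.
That induction is theirs, and we use it. Its version for convex sets, with the
density encoded as a weighted epigraph, is \cite[Lemma~2.5]{AS}, which is the
closest predecessor of our Lemma~\ref{lem:signing}. To reach $C_{\cos}$, Akbas
and Sra add a Gaussian comparison proved by Fourier inversion, a residue
calculation, and a trigonometric inequality. The smallest earlier constant we
know is $6.8383\ldots$, obtained by Ercan~\cite{Erc} through coordinate
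rearrangements, together with convex-order conclusions that we do not pursue.

Our contribution is the exponential lift and the treatment of the overlap. In
comparison with~\cite{KL}, no convex combination has to be pulled back and
nothing is discretized or approximated. In comparison with~\cite{AS}, the
spectral, Fourier, and complex-analytic steps all disappear. Two devices in
Section~\ref{sec:sharp} are borrowed: the Gaussian-mixture form of the score is
from \cite[Lemma~2.4]{GFL}, and the multiplier $k$ solves the first-order
equation familiar from Stein's method~\cite{Ste}.

\section{Existence: an exponential lift and a smaller constant}
\label{sec:existence}
Zero vectors can be signed arbitrarily, so we assume throughout that every
$v_j$ is nonzero.

\begin{theorem}\label{thm:main}
If $v_1,\ldots,v_n\in\reals^d$ have Euclidean norm at most one, then
$\bigl\|\sum_j\eps_jv_j\bigr\|_\infty<3\pi$ for some $\eps\in\{-1,1\}^n$.
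\end{theorem}

\subsection{The mechanism}
For a convex set $K$ and a vector $u$, write
\[
 K_u:=(K-u)\cap(K+u)
\]
for the erosion of $K$ by the segment $[-u,u]$. Banaszczyk's transform is
$K_v+(-2,2)v$, and each of its points is one step $\pm v$ away from $K$. Its
drawback is that erosion destroys short chords. We therefore keep all erosion
depths $h$ at once and weight them by $\frac12e^{-h/2}$. With this weight,
erosion and dilation cancel exactly on every chord.

To iterate the construction, we work in $\reals^d\times(0,\infty)^m$ and
identify $u\in\reals^d$ with $(u,0)$. For every $m$, let $\nu$ denote the
product of Lebesgue measure on $\reals^d$ and $m$ copies of the probability
measure $\frac12e^{-h/2}\,dh$. A \emph{body} is an open convex subset of this
space whose projection to $\reals^d$ is bounded. A nonempty body $K$ has finite
positive measure and a $\nu$-barycenter $b(K)$. We have $b(K)\in K$, since
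otherwise some affine function would be positive on $K$ and nonpositive at its
barycenter.

The \emph{lift} of a body $K$ along $v\in\reals^d\setminus\{0\}$ is
\begin{equation}\label{eq:lift}
 T_vK:=\bigl\{(y,h):\ h>0,\ \ y\in K_{hv}+(-2,2)v\bigr\}.
\end{equation}
It is the image of the open convex set
$\{(y,h,c):h>0,\ |c|<2,\ y\pm hv\in K\}$ under the surjective linear map
$(y,h,c)\mapsto(y+cv,h)$. As $K_{hv}\subseteq K$, it is again a body.

\subsection{The two lemmas}
The first lemma produces signs as soon as $K$ overlaps its translates enough on
average.

\begin{lemma}[Signing from averaged overlap]\label{lem:signing}
Let $K$ be a nonempty body, and let $v_1,\ldots,v_n\in\reals^d\setminus\{0\}$
satisfy
\begin{equation}\label{eq:criterion}
 \int_0^\infty e^{-r/2}\,\nu(K_{rv_j})\,dr\ge\nu(K)\qquad(1\le j\le n).
\end{equation}
Then $b(K)+\sum_j\eps_jv_j\in K$ for some $\eps\in\{-1,1\}^n$.
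\end{lemma}

\begin{proof}
We induct on $n$, for all $m$ at once. The case $n=0$ is $b(K)\in K$. For
$n\ge1$, put $v=v_n$ and $T=T_v$.

Let $L$ be any body, and let $\{y_0+tv:|t|<\ell\}$ be one of its chords
parallel to $v$. On the line of this chord, the slice of $TL$ at height $h$ is
the concentric interval $|t|<\ell-h+2$ if $h<\ell$, and is empty otherwise. For
$0\le r\le\ell$,
\begin{equation}\label{eq:chord}
 \int_r^\ell 2(\ell-h+2)\cdot\tfrac12e^{-h/2}\,dh=2(\ell-r)\,e^{-r/2},
\end{equation}
and $2(\ell-r)$ is the length of the corresponding chord of $L_{rv}$.
Integrating over all lines parallel to $v$ gives
\[
 \nu\bigl(TL\cap\{h>r\}\bigr)=e^{-r/2}\,\nu(L_{rv})\qquad(r\ge0).
\]
In particular $\nu(TL)=\nu(L)$. Each line keeps both its mass and its center,
so
\[
 b(TK)=(b(K),h_*),\qquad
 h_*=\frac1{\nu(K)}\int_0^\infty e^{-r/2}\,\nu(K_{rv})\,dr\ge1 .
\]

The lift preserves inclusions and commutes with translation by any
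$u\in\reals^d$. Hence $T(K_u)\subseteq(TK)_u$, and therefore
$\nu((TK)_u)\ge\nu(T(K_u))=\nu(K_u)$. Thus $TK$ satisfies \eqref{eq:criterion}
for $v_1,\ldots,v_{n-1}$. By induction there are signs such that
$y:=b(K)+\sum_{j<n}\eps_jv_j$ satisfies $(y,h_*)\in TK$.

By \eqref{eq:lift}, $y=y'+cv$ with $|c|<2$ and $y'\pm h_*v\in K$. Choose
$\eps_n\in\{-1,1\}$ with $|c+\eps_n|\le1\le h_*$. By convexity,
$y+\eps_nv=y'+(c+\eps_n)v\in K$.
\end{proof}

We apply the lemma to the product-cosine probability density of~\cite{SV},
\[
 p(x)=\pi^{-d}\prod\nolimits_i\cos^2(x_i/2)\,\one_{(-\pi,\pi)^d}(x),
\]
which is even, log-concave, smaller than one, and $C^1$ on $\reals^d$. Let $X$
have density $p$. For $0<\|v\|_2\le1$, define the overlap and the score
\[
 O_v(r):=\int\min\{p(x-rv),\,p(x+rv)\}\,dx,\qquad
 Z_v:=\frac{\partial_vp}{p}(X)=-\sum\nolimits_iv_i\tan(X_i/2).
\]
Here $v_i$ is the $i$th coordinate of $v$. The variables $\tan(X_i/2)$ are
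independent and symmetric, with second moment
$\frac1\pi\int_{-\pi}^{\pi}\sin^2(x/2)\,dx=1$. Hence $\E Z_v^2=\|v\|_2^2\le1$.

The epigraph $K=\{(x,z):x\in(-\pi,\pi)^d,\ z>-2\log p(x)\}$ is a body whose
fiber over $x$ has measure $p(x)$. Consequently $\nu(K)=1$,
$\nu(K_{rv})=O_v(r)$, and the $x$-component of $b(K)$ is zero. For $\lambda>0$,
Lemma~\ref{lem:signing} applied to the vectors $v_j/(2\lambda)$ now shows that
\begin{equation}\label{eq:reduction}
 \int_0^\infty e^{-\lambda r}O_{v_j}(r)\,dr\ge\frac1{2\lambda}
 \ \text{ for all }j
 \quad\Longrightarrow\quad
 \min_\eps\Bigl\|\sum\nolimits_j\eps_jv_j\Bigr\|_\infty<2\pi\lambda .
\end{equation}
The second lemma limits how quickly the overlap can decay.

\begin{lemma}[Decay of the overlap]\label{lem:decay}
On $[0,\infty)$, the function $O_v$ is Lipschitz and compactly supported, with
$O_v(0)=1$. For almost every $r>0$,
\begin{equation}\label{eq:decay}
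 -O_v'(r)\le t\,O_v(r)+\E(|Z_v|-t)_+\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $f_x(r)=\min\{p(x-rv),p(x+rv)\}$. This function is Lipschitz in $r$,
uniformly in $x$, and it vanishes if $x$ lies outside the cube or $r$ is large.
This gives the first assertion. By Fubini's theorem and dominated convergence,
it also gives $O_v'(r)=\int f_x'(r)\,dx$ for almost every $r$.

Wherever $f_x'(r)$ exists, it equals the derivative of a branch that attains
the minimum. Whichever branch this is,
\[
 -f_x'(r)-tf_x(r)\le(\partial_vp-tp)_+(x-rv)+(-\partial_vp-tp)_+(x+rv).
\]
Since $\partial_vp=0$ wherever $p=0$, the integral of the right side over $x$
is $\E(Z_v-t)_++\E(-Z_v-t)_+=\E(|Z_v|-t)_+$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix $v=v_j$ and take $t=1$ in \eqref{eq:decay}. Since $(|z|-1)_+\le z^2/4$, we
get $-O_v'\le O_v+\frac14$. Multiply by $e^{-3r/2}$ and integrate by parts.
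With $I=\int_0^\infty e^{-3r/2}O_v(r)\,dr$, the result is
$1-\frac32I\le I+\frac16$, that is, $I\ge\frac13$. Now apply
\eqref{eq:reduction} with $\lambda=\frac32$.
\end{proof}

\subsection{A smaller constant}\label{sec:sharp}
Let $G$ be a standard Gaussian variable. The overlap of its density is
$O_G(r)=\Prob(|G|>r)$, and
\begin{equation}\label{eq:gauss}
 -O_G'(r)=\sqrt{2/\pi}\,e^{-r^2/2}=rO_G(r)+\E(|G|-r)_+ .
\end{equation}
Thus the Gaussian attains equality in \eqref{eq:decay} at $t=r$. Making this
choice in place of $t=1$ gives the following bound, which
contains~\cite[Theorem~2.4]{AS} because $6.837<C_{\cos}$.

\begin{theorem}\label{thm:sharp}
If $v_1,\ldots,v_n\in\reals^d$ have Euclidean norm at most one, then for some
$\eps\in\{-1,1\}^n$,
\[
 \Bigl\|\sum\nolimits_j\eps_jv_j\Bigr\|_\infty<2\pi\lambda_*<6.837,
\]
where $\lambda_*>0$ is the unique solution of $\E e^{-\lambda_*|G|}=\frac12$.
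\end{theorem}

\subsubsection{Comparing averages with the Gaussian}
In \cite[Proposition~2.6]{AS}, the overlaps $O_v$ and $O_G$ are compared shift
by shift. We only need to compare their averages, and for this the distribution
of the score is enough.

\begin{prop}[Averaged Gaussian comparison]\label{prop:gauss}
Let $w:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing, and let
$0<\|v\|_2\le1$. Then $\int_0^\infty wO_v\ge\int_0^\infty wO_G$.
\end{prop}

\begin{proof}
Define
\[
 k(r)=e^{r^2/2}\int_r^\infty w(s)e^{-s^2/2}\,ds
     =\int_0^\infty w(r+u)\,e^{-ru-u^2/2}\,du,
 \qquad
 \theta(x)=\int_0^xk(r)(x-r)\,dr .
\]
The first formula for $k$ gives $w=rk-k'$. The second shows that $k$ is
bounded, nonnegative, and nonincreasing. Integration by parts and
\eqref{eq:decay} with $t=r$ yield
\[
 \int_0^\infty wO_v=k(0)+\int_0^\infty k\,(O_v'+rO_v)\,dr
 \ge k(0)-\E\,\theta(|Z_v|).
\]
By \eqref{eq:gauss}, the same computation gives
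$\int_0^\infty wO_G=k(0)-\E\,\theta(|G|)$. It remains to show that
$\E\,\theta(|Z_v|)\le\E\,\theta(|G|)$.

The density of $\tan(X_i/2)$ at $y$ is
\[
 \frac2{\pi(1+y^2)^2}=\frac2\pi\int_0^\infty se^{-s}\,e^{-sy^2}\,ds,
\]
a mixture of centered Gaussian densities. Conditionally on the independent
mixing variables, $Z_v$ is therefore a centered Gaussian. So $Z_v$ has the law
of $\sqrt V\,G$, where $V\ge0$ is independent of $G$ and $\E V=\E Z_v^2\le1$.

The function $s\mapsto\theta(\sqrt s)$ is nondecreasing and concave, because
its derivative is half the average of the nonincreasing function $k\ge0$ over
$[0,\sqrt s\,]$. Jensen's inequality in $V$ now gives
$\E\,\theta(\sqrt{VG^2})\le\E\,\theta(|G|)$.
\end{proof}

\subsubsection{Reading off the constant}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The function $\lambda\mapsto\E e^{-\lambda|G|}$ decreases continuously and
strictly from $1$ to $0$, so $\lambda_*$ is well defined.
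Proposition~\ref{prop:gauss} gives, for every $j$,
\[
 \int_0^\infty e^{-\lambda_*r}O_{v_j}(r)\,dr
 \ge\int_0^\infty e^{-\lambda_*r}\,\Prob(|G|>r)\,dr
 =\frac{1-\E e^{-\lambda_*|G|}}{\lambda_*}=\frac1{2\lambda_*},
\]
and \eqref{eq:reduction} applies. Appendix~\ref{app:numbers} shows that
$\lambda_*<1.088$, whence $2\pi\lambda_*<6.837$.
\end{proof}

\section{Other weights and open problems}\label{sec:discussion}
We chose the exponential weight because it keeps the dilation in
\eqref{eq:lift} constant. The proof allows other choices. Let $(q,a)$ be
$(1,3)$ or $(2,5)$, and put
\[
 w(r)=(1-r/a)_+^q,\qquad c(h)=-\frac{w(h)}{w'(h)}=\frac{a-h}q\quad(0<h<a).
\]
Give each height created by a lift the density $-w'$ on $(0,a)$, and replace
$(-2,2)$ in \eqref{eq:lift} by $(-c(h),c(h))$. The epigraph coordinate $z$
keeps its exponential law.

The three facts used in Lemma~\ref{lem:signing} remain true. The lift is a
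body, because $c$ is affine. The identity \eqref{eq:chord} holds with $w(r)$ in
place of $e^{-r/2}$, because $(\ell-h+c(h))(-w'(h))$ is the derivative of
$-(\ell-h)w(h)$. Finally, $c(h)\le2$ when $h\ge1$. Hence the lemma holds with
$w(r)$ in \eqref{eq:criterion}. Apply it to the vectors $v_j/\sigma$, and apply
Proposition~\ref{prop:gauss} to $r\mapsto w(\sigma r)$. This gives a signing of
discrepancy below $\pi\sigma$ whenever
$\int_0^\infty w(r)\,\Prob(\sigma|G|>r)\,dr\ge1$, that is, whenever
\begin{equation}\label{eq:family}
 \E\,\bigl(1-\sigma|G|/a\bigr)_+^{q+1}\le1-\frac{q+1}a .
\end{equation}

For $(q,a)=(1,3)$ the lift is that of \cite[Lemma~2.5]{AS} with the height
halved, and equality in \eqref{eq:family} is the equation that defines
$C_{\cos}=\pi\sigma$ there. For $(q,a)=(2,5)$, Appendix~\ref{app:numbers}
verifies \eqref{eq:family} at $\sigma=2.1485$. The constant in
Theorem~\ref{thm:sharp} can therefore be lowered to $6.75$.

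We have not determined the best weight, and a wide gap remains to Kunisky's
lower bound $1+\sqrt2$~\cite{Kun}. The argument is also purely existential: we
do not know whether the signs in Lemma~\ref{lem:signing} can be found in
polynomial time.

\subsection*{Statement on AI usage}
The arguments and the text were produced by an AI system. Neither the proofs
nor the arithmetic below have been checked by separate software.

\appendix
\section{Checking the numerical bounds}\label{app:numbers}
We use $\sqrt{2/\pi}>0.79788$ and the moments $\E G^{2j}=(2j-1)!!$ and
$\E|G|^{2j+1}=\sqrt{2/\pi}\,2^jj!$.

For Theorem~\ref{thm:sharp}, expanding the exponential gives
\[
 \E e^{-\lambda|G|}
 =e^{\lambda^2/2}-\sqrt{2/\pi}\,\sum_{j\ge0}\frac{\lambda^{2j+1}}{(2j+1)!!}.
\]
At $\lambda=1.088$ we have $e^{\lambda^2/2}<1.80738$, and the first six terms
of the series add up to more than
\[
 1.088+0.42930+0.10163+0.01718+0.00226+0.00024=1.63861 .
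\]
Hence $\E e^{-\lambda|G|}<1.80738-1.30741<\frac12$, so $\lambda_*<1.088$.

For \eqref{eq:family} with $(q,a)=(2,5)$, note that
$(x-1)^3/x^8\le3^35^5/8^8<1/150$ for $x\ge1$. Thus
$(1-x)_+^3\le(1-x)^3+x^8/150$ for all $x\ge0$. With $\alpha=\sigma/5=0.4297$,
\[
 \E(1-\alpha|G|)_+^3
 \le1+3\alpha^2+\tfrac7{10}\alpha^8-\sqrt{2/\pi}\,(3\alpha+2\alpha^3)
 <1.5548-1.1551<\tfrac25,
\]
and $\pi\sigma=2.1485\,\pi<6.75$.

\begin{thebibliography}{GFL26}
\small
\bibitem[AS26]{AS} E.~Akbas and S.~Sra.
\emph{Tighter bounds on Koml\'os discrepancy: existence and algorithmic
results.} arXiv:2609.27172, 2026.

\bibitem[Ban98]{Ban} W.~Banaszczyk.
\emph{Balancing vectors and Gaussian measures of $n$-dimensional convex
bodies.} Random Structures \& Algorithms 12 (1998), 351--360.

\bibitem[Erc26]{Erc} E.~Ercan.
\emph{Vector balancing in convex order.} arXiv:2609.38228, 2026.

\bibitem[GFL26]{GFL} S.~Guo, E.~X.~Fang, and J.~Lu.
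\emph{Vector balancing via directional total variation.}
arXiv:2609.11189, 2026.

\bibitem[Hol26]{Hol} L.~Hollom.
\emph{Proving the Koml\'os conjecture slowly.} arXiv:2611.03427, 2026.

\bibitem[KL26]{KL} S.~R.~Karingula and S.~Lovett.
\emph{An elementary proof of the Koml\'os conjecture.}
arXiv:2609.20979, 2026.

\bibitem[Kun21]{Kun} D.~Kunisky.
\emph{The discrepancy of unsatisfiable matrices and a lower bound for the
Koml\'os conjecture constant.} arXiv:2111.02974, 2021.

\bibitem[SV26]{SV} G.~Smirnov and R.~Vershynin.
\emph{Discrepancy and Fisher information.} Preprint, 2026.

\bibitem[Ste72]{Ste} C.~Stein.
\emph{A bound for the error in the normal approximation to the distribution of
a sum of dependent random variables.} Proc.\ Sixth Berkeley Symp.\ Math.\
Statist.\ Probab., vol.~2 (1972), 583--602.
\end{thebibliography}
\end{document}
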